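\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{Bem}[theor]{Remark}
\newtheorem{ex}[theor]{Example}

\def\bz{\boldsymbol{\zeta}}
\def\bzs{\boldsymbol{\zeta}'}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\BZ{{\mathbb Z}}
\def\BR{{\mathbb R}}
\def\BC{{\mathbb C}}
\def\BP{{\mathbb P}}
\def\<{\langle}
\def\>{\rangle}
\def\fr{\mathfrak}
\def\Tr{\operatorname{Tr}}
\def\Trs{\operatorname{Tr_s}}
\def\St{\operatorname{St}}
\def\Res{\operatorname{Res}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\End{\operatorname{End}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
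\def\cM{{\mathcal M}}
\def\cV{{\mathcal V}}

\begin{document}
\title{The full asymptotic expansion of analytic torsion\\ on arbitrary compact Hermitian homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic behaviour of the equivariant holomorphic torsion of high powers of a line bundle is determined on every complex homogeneous space of a compact connected Lie group. All invariant Hermitian metrics, all invariant line bundles and all group elements are allowed. A full expansion with a factorial error bound exists except for one family of line bundles on elliptic fibrations, where it is shown to fail and is replaced by an exact formula. On flag manifolds the torsion is the Borel sum of its expansion, and the optimal error bound is computed. The results are compared with those of K\"ohler and Finski.
\end{abstract}
\tableofcontents

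\section{Introduction}

Ray and Singer \cite{RS} attached to a Hermitian holomorphic vector bundle $E$ over a compact Hermitian manifold $M$ a weighted sum $T(M,E)$ of logarithms of determinants of Kodaira Laplacians. Its growth along the powers $L^\ell$ of a line bundle is the analytic input for arithmetic Hilbert--Samuel theorems. The leading terms were found by Bismut and Vasserot \cite{BV}, and the existence of a full expansion is due to Finski \cite{Fi}. K\"ohler \cite{K4} identified its logarithmic part and treated isometries of finite order. Further results concern the coefficients (\cite{Ha}), torsion forms (\cite{P}, \cite{Te}) and sequences of line bundles (\cite{LMMW}). All of these assume positive curvature. Semi-positive bundles on Riemann surfaces were studied by Marinescu and Savale \cite{MS}.

Let $G$ be a compact connected Lie group, and for $t\in G$ let $T_t$ be the equivariant torsion of \cite{K1}. In \cite[Th.\ 1.2, Th.\ 1.3]{K3} K\"ohler computes every term of the expansion of $T_t(M,L^\ell)$ for $M=G/K$. He bounds the error of order $\ell^{-N}$ by
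\begin{equation}\label{Kbound}
c_1\frac{(N+\dim M^t-1)!}{(2\pi c_2\ell)^N}.
\end{equation}
There are three hypotheses: $M$ is a flag manifold with an invariant K\"ahler metric; $L$ is positive; and $t$ has isolated fixed points, unless $M$ is symmetric. If $G$ has a factor of type $G_2$, $F_4$ or $E_8$, a constant $\tilde C$ remains undetermined. In this paper all three hypotheses are removed, and on flag manifolds (\ref{Kbound}) is replaced by the optimal bound. All dimensions are complex, and $\dim M\geq1$.

\begin{defin}\label{ops}
An exponential polynomial is a finite sum $P(k)=\sum_{\omega\in S^1}p_\omega(k)\omega^k$ on $\BZ$ with polynomials $p_\omega$. Its frequencies are the $\omega$ with $p_\omega\neq0$, and its degree is $\max\deg p_\omega$. It is called trigonometric if all $p_\omega$ are constant. As in \cite{K2}, $\bz P$ and $\bzs P$ are the value and the derivative at $s=0$ of the continuation of $\sum_{k\geq1}P(k)k^{-s}$. For $v\in\BZ^+$ and $u\in i\BR\setminus\{0\}$ set
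\begin{align*}
D_vP&:=\bzs\big(P(k)-P(-k)\big)-\sum_{k=1}^vP(-k)\log k+\int_0^vp_1(-x)\log x\,dx,\\
\St_uP&:=\Big(p_{e^u}\Big(\frac{d}{dx}\Big)\frac1x\Big)_{|x=u}.
\end{align*}
These operators always act on the variable $k$.
\end{defin}

We say that $f(\ell)$ has a \emph{full asymptotic expansion} if there are trigonometric polynomials $\kappa_m,\kappa'_m$ ($m\leq m_0$), with frequencies in one finite set, such that for all $N\geq1$
\[
f(\ell)=\sum_{m=1-N}^{m_0}\big(\kappa'_m(\ell)\log\ell+\kappa_m(\ell)\big)\ell^m+R_N(\ell),\qquad R_N(\ell)=o(\ell^{1-N}).
\]
The expansion is \emph{of Gevrey type} if there is a constant $C$ with $|R_N(\ell)|\leq C^NN!\,\ell^{-N}$ for all $N\geq1$ and $\ell\geq C$. A suitable truncation then has an exponentially small error.

Every complex homogeneous space $G/H$ is a principal bundle over a flag manifold whose fibre is a compact complex torus (\cite{W}, \cite{BR}, \cite{Ti}). This is the Tits fibration. Its fibres are elliptic curves for instance for homogeneous Hopf manifolds, for Calabi--Eckmann manifolds and for ${\bf SU}(3)$. The proof of the following result is completed in Section \ref{SecTorus}.

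\begin{theor}\label{main}
Let $M=G/H$ carry an invariant complex structure. Let $g$ be any invariant Hermitian metric and let $L$ be any invariant holomorphic Hermitian line bundle. Call $(M,L)$ exceptional if the fibres of the Tits fibration are elliptic curves on which $L$ has infinite order.
\begin{enumerate}
\item If $(M,L)$ is not exceptional, then for every $t\in G$ the torsion $T_t((M,g),L^\ell)$ has a full asymptotic expansion of Gevrey type.
\item If $(M,L)$ is exceptional, then the non-equivariant torsion $T_e((M,g),L^\ell)$ has no full asymptotic expansion.
\end{enumerate}
\end{theor}

Thus $M$ need not admit a K\"ahler metric, and the curvature of $L$ may be indefinite or degenerate. In the exceptional case Th.\ \ref{torus} provides a finite exact formula in terms of Eisenstein--Kronecker series for every $t$.

Now let $M=G/K$ be a flag manifold and let $L=L_\lambda$ be associated to any character $e^\lambda$ of $K$. Let $\Psi$ be the set of weights of $T^{1,0}_{eK}M$, let $\rho$ be the Weyl vector and let $\chi_{\rho+\nu}$ be the virtual character given by Weyl's formula. An invariant Hermitian metric $g$ is determined by the squared lengths $g_\a$ of normalised root vectors (Section \ref{SecFlag}). For $\a\in\Psi$ put $\eps_\a:=-1$ if $\<\a^\vee,\lambda\><0$ and $\eps_\a:=1$ otherwise, and set
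\[
a_\a:=\eps_\a\<\a^\vee,\lambda\>,\qquad b_\a:=\eps_\a\<\a^\vee,\rho\>,\qquad
P_\a(k):=\eps_\a\,\chi_{\rho+\ell\lambda+\eps_\a k\a}(t).
\]
The $P_\a$ are exponential polynomials in $k$ and $\ell$. Let $\ell_0$ be the maximum of $0$ and all $-b_\a$. For a component $F$ of the fixed point set $M^t$, let $z_F\in S^1$ be the action of $t$ on $L_{|F}$. The superscript $[\deg_\ell>-N]$ retains the terms $z^\ell\ell^m$ with $m>-N$ of a formal series.

\begin{theor}\label{flag}
For every flag manifold $M=G/K$, every invariant Hermitian metric $g$, every $L=L_\lambda$, every $t\in G$ and all $\ell>\ell_0$, $N\geq1$,
\begin{align*}
T_t((M,g),L^\ell)={}&\sum_{a_\a\neq0}\Bigg(-\log\frac{\ell a_\a}{g_\a}\cdot\bz P_\a+\bzs P_\a
+\bigg(\sum_{m\geq1}\frac{\bz\big((k+b_\a)^mP_\a\big)}{m(-\ell a_\a)^m}\bigg)^{[\deg_\ell>-N]}\Bigg)\\
&+\sum_{a_\a=0}\big(\log g_\a\cdot\bz P_\a+D_{b_\a}P_\a\big)+A_t(\ell)+R_N(\ell)
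\end{align*}
with $R_N(\ell)=O(\ell^{-N})$ independent of $g$. The term $A_t$ is the integral (\ref{defA}) of local heat coefficients. It has the form
\begin{equation}\label{formA}
A_t(\ell)=\sum_Fz_F^\ell A_F(\ell)\qquad\mbox{with polynomials $A_F$ of degree $<\dim F$}.
\end{equation}
It vanishes if $t$ has isolated fixed points or if $g$ is a normal metric.
\end{theor}

To describe the remainder, define for $\tau\in\BR\setminus\{0\}$ the exponential polynomial in $\ell$
\[
S_\tau(\ell):=-\sum_{a_\a\neq0}\St_{i\tau/a_\a}\big(P_\a(-k)\big).
\]
It vanishes for $\tau$ outside finitely many arithmetic progressions. Let $\tau_0\in\,]0,\infty]$ be the least $|\tau|$ with $S_\tau\not\equiv0$. If $\tau_0<\infty$, let $d_0$ be the larger of the degrees of $S_{\tau_0}$ and $S_{-\tau_0}$.

\begin{theor}\label{sharp}
Consider the situation of Th.\ \ref{flag}.
\begin{enumerate}
\item The torsion is the Borel sum of its expansion. More precisely, there are finitely many meromorphic functions $\cB_z$ on $\BC$, indexed by $z\in S^1$ and with poles in $i\BR\setminus\{0\}$, such that for all $\ell>\ell_0$, $N\geq1$
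\begin{equation}\label{borel}
R_N(\ell)=\ell^{1-N}\sum_zz^\ell\int_0^\infty e^{-\ell\xi}\cB_z^{(N-1)}(\xi)\,d\xi.
\end{equation}
\item If $\tau_0<\infty$, then $d_0\leq\dim M^t$, and there are $c,c'>0$ such that
\[
|R_N(\ell)|\leq c\,\frac{(N+d_0-1)!}{(\tau_0\ell)^N}\qquad\mbox{for all $\ell>\ell_0$, $N\geq1$},
\]
\[
\limsup_{\ell\to\infty}\ell^N|R_N(\ell)|\geq c'\,\frac{(N+d_0-1)!}{\tau_0^N}\qquad\mbox{for all large $N$ of one parity}.
\]
If $\tau_0=\infty$, the upper bound holds with $d_0=0$ and any positive number in place of $\tau_0$.
\item If the curvature of $L$ has non-zero signature, then $\tau_0<\infty$, so the expansion diverges for every $t\in G$.
\item Let $L$ be positive. Then $\tau_0\geq2\pi c_2$ with $c_2$ as in (\ref{Kbound}). Equality holds if the $z_F$ are pairwise distinct, in particular for generic $t$ and for $t=e$. For $t=e$ one has $\tau_0=2\pi\min_\a\<\a^\vee,\lambda\>$ and $d_0=\dim M$.
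\end{enumerate}
\end{theor}

Section \ref{SecComp} shows that $\tilde C=0$ for all $G$ and that $\tau_0/c_2$ can be arbitrarily large. We do not obtain a closed formula for $A_t$ in terms of roots; Ex.\ \ref{exA} shows that this term cannot be omitted. Borel summability and optimal constants are claimed only for flag manifolds.

The starting point is K\"ohler's computation of the torsion zeta function of symmetric spaces in \cite{K2}. Kostant's formula \cite{Ko} makes it work on every flag manifold, provided that one uses a normal metric, which in general is not K\"ahler. Other metrics are reached by the variation formula of Ray and Singer. On torus bundles this formula contains an $L^2$-volume of the cohomology for which no closed expression is available. It is expanded into a series of rational functions of $\ell$, and this series is controlled by the interpolation estimates of Section \ref{SecRat}.

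\section{A zeta function attached to exponential polynomials}

For an exponential polynomial $P$ and $\Re u>0$ set
\[
\Phi_P(u):=\sum_{k\geq1}P(k)e^{-ku}-\int_0^\infty p_1(x)e^{-xu}\,dx.
\]
For $P(k)=k^m\omega^k$ the sum equals $(-\frac{d}{du})^m(\omega^{-1}e^u-1)^{-1}$, and the integral is its polar part at $0$. Hence $\Phi_P$ is meromorphic on $\BC$ with poles in $i\BR\setminus\{0\}$, and it is bounded on each half-plane $\Re u\geq c>0$. The Mellin transform shows that near $0$
\begin{equation}\label{taylor}
\Phi_P(u)=\sum_{m\geq0}\bz(k^mP)\frac{(-u)^m}{m!}.
\end{equation}
The identity $Z'(0)=D_vP$ below is the one underlying \cite{K2} and \cite[Th.\ 5.2]{KK}. The integral is an analogue of Binet's formula for $\log\Gamma$; compare the proof of \cite[Th.\ 2.1]{K3} and \cite[Prop.\ 3.4]{K3}.

\begin{prop}\label{binet}
Let $v\in\BZ^+$ and assume $P(-v-k)=-P(k)$. Then the continuation of $Z(s):=\sum_{k\geq1}P(k)(k(k+v))^{-s}$ is holomorphic at $0$, with $Z(0)=\bz P$ and
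\[
Z'(0)=D_vP=\bzs P-\log v\cdot\bz P+\int_0^\infty\big(\Phi_P(u)-\bz P\big)e^{-vu}\frac{du}u.
\]
Furthermore, for $u_0\in i\BR\setminus\{0\}$,
\begin{equation}\label{res}
\Res_{u=u_0}\frac{\Phi_P(u)e^{-vu}}u=-\St_{u_0}\big(P(-k)\big).
\end{equation}
\end{prop}
\begin{proof}
The polynomial $p:=p_1$ has the same symmetry as $P$. Thus $\int_{-v}^0p(x)\,dx=0$ and
\[
J:=\int_{-v}^0p(x)\log(x+v)\,dx=-\int_0^vp(-x)\log x\,dx.
\]
With $Z_1(s):=\sum_{k\geq1}P(k)k^{-s}$ and $Z_2(s):=\sum_{k\geq1}P(k)(k+v)^{-s}$ one has
\[
Z(s)-\frac{Z_1(2s)+Z_2(2s)}2=-\frac12\sum_{k\geq1}P(k)k^{-2s}\big((1+v/k)^{-s}-1\big)^2.
\]
Expand the square, which is $s^2\log^2(1+v/k)+O(s^3)$, to a high order in $1/k$. The function $Z_1(2s+j)$ has at most a simple pole at $s=0$, whose residue is half the coefficient of $k^{j-1}$ in $p$. Hence the right hand side is $-sI/4+O(s^2)$, where $I$ is the coefficient of $x^{-1}$ in the Laurent series of $p(x)\log^2(1+v/x)$ at infinity. Contracting a large circle to $[-v,0]$ gives
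$I=2\int_{-v}^0p(x)\log\frac{x+v}{-x}\,dx=4J$. Therefore
\begin{equation}\label{Z12}
Z(0)=\tfrac12\big(\bz P+Z_2(0)\big),\qquad Z'(0)=\bzs P+Z_2'(0)-J.
\end{equation}
By the symmetry $Z_2(s)=-\sum_{k>v}P(-k)k^{-s}$, and so $Z'(0)=D_vP$. On the other hand
\[
Z_2(s)=\frac1{\Gamma(s)}\int_0^\infty\Phi_P(u)e^{-vu}u^{s-1}du+\int_0^\infty p(x)(x+v)^{-s}dx.
\]
Writing $p$ in powers of $x+v$, one sees that the last integral continues to $-\int_{-v}^0p(x)(x+v)^{-s}dx=sJ+O(s^2)$. The first summand equals
\[
v^{-s}\bz P+s\int_0^\infty\big(\Phi_P(u)-\bz P\big)e^{-vu}\frac{du}u+O(s^2).
\]
Inserting this in Eq.\ (\ref{Z12}) yields $Z(0)$ and the integral formula.

Finally $e^{-vu}\sum_{k\geq1}P(k)e^{-ku}=-\sum_{k>v}P(-k)e^{-ku}$ differs from $-\sum_{k\geq1}P(-k)e^{-ku}$ by an entire function. The polar part of $\sum_{k\geq1}k^m\omega^ke^{-ku}$ at $u_0$ is $m!(u-u_0)^{-m-1}$ if $\omega=e^{u_0}$, and it is zero otherwise. This proves Eq.\ (\ref{res}).
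\end{proof}

\section{Asymptotic expansion of sums of rational functions}\label{SecRat}

The two lemmas of this section are used only in Section \ref{SecTorus}. Fix an integer $\ell_0\geq0$ and a constant $C\geq\ell_0+2$.

\begin{lemma}\label{lagrange}
Let $j\geq1$, $0\leq n\leq j$ and $y_1,\dots,y_n\in[-Cj,Cj]$. Let $p$ be a polynomial with $|p(\ell)|\leq\prod_i|\ell-y_i|$ for all integers $\ell>\ell_0$. Then $|p(z)|\leq e^{16Cj}\prod_i|z-y_i|$ for all complex $z$ with $|z|\geq2Cj$.
\end{lemma}
\begin{proof}
One has $\deg p\leq n$. The integers $\ell_0+1,\dots,\ell_0+n+1$ lie in $[0,Cj]$, and Lagrange interpolation at these points gives $|p(z)|\leq(2Cj)^n\frac{2^n}{n!}(2|z|)^n$. As $\prod_i|z-y_i|\geq(|z|/2)^n$, the quotient is at most $(16Cj)^n/n!\leq e^{16Cj}$.
\end{proof}

\begin{lemma}\label{sum}
Let $0<\delta<1$. For $j\geq1$ let $r_j$ be a function on the integers $\ell>\ell_0$ with $|r_j(\ell)|\leq C\delta^j$. Assume that $r_j(\ell)=f_j(\ell)$ for $\ell\geq Cj$, where $f_j$ is holomorphic and bounded by $C^j$ on $\{|z|\geq Cj\}$. Then there are constants $\kappa_m$ and $C'$ such that for all $\ell>\ell_0$, $N\geq1$
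\[
\Big|\sum_{j\geq1}r_j(\ell)-\sum_{m=0}^{N-1}\kappa_m\ell^{-m}\Big|\leq(C')^NN!\,\ell^{-N}.
\]
\end{lemma}
\begin{proof}
We first pass from integers to real arguments. Choose $C_0\geq2C$ with $C(C_0/2-1)^{-2}\leq\delta$. For real $x\geq C_0j$ interpolate $f_j$ at the $2j$ integers $m_i=\lfloor x\rfloor-j+1+i$, $0\leq i<2j$. Each Lagrange basis polynomial has modulus at most $1$ at $x$, because its numerator is at most $j!(j-1)!$ and its denominator is $i!(2j-1-i)!$ in modulus. The interpolation error is
\[
\frac1{2\pi i}\oint_{|z-x|=C_0j/2}\frac{f_j(z)}{z-x}\prod_{n=0}^{2j-1}\frac{x-m_n}{z-m_n}\,dz,
\]
which is bounded by $C^j(C_0/2-1)^{-2j}\leq\delta^j$. Hence $|f_j(x)|\leq(2jC+1)\delta^j\leq C_1\delta_1^j$ for suitable $\delta<\delta_1<1$ and $C_1\geq C$.

Thus $w\mapsto f_j(C_0j/w)$ is holomorphic and bounded by $C^j$ on the unit disc, and it is bounded by $C_1\delta_1^j$ on $[0,1]$. In the disc slit along $[0,1]$, the harmonic measure of the unit circle tends to $0$ as $w\to0$. By the two-constants theorem there are $\epsilon\in\,]0,1[$ and $\delta_2\in\,]\delta_1,1[$, independent of $j$, such that our function is bounded by $C_1\delta_2^j$ for $|w|\leq\epsilon$. With $C_2:=C_0/\epsilon$ this gives $f_j(z)=\sum_{m\geq0}\kappa_{j,m}z^{-m}$ with $|\kappa_{j,m}|\leq C_1\delta_2^j(C_2j)^m$. It follows that
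\[
\Big|r_j(\ell)-\sum_{m<N}\kappa_{j,m}\ell^{-m}\Big|\leq3C_1\delta_2^j\Big(\frac{2C_2j}\ell\Big)^N.
\]
Indeed, for $\ell\geq2C_2j$ one estimates the tail of the series, and for $\ell<2C_2j$ one estimates each term on the left separately. Now sum over $j$, using $\sum_jj^N\delta_2^j\leq C_3^NN!$.
\end{proof}

\section{Definition of analytic torsion and its dependence on the metric}

Let $M=G/H$, $g$, $L$ and $t$ be as in Th.\ \ref{main}. Let $\square=(\bar\partial+\bar\partial^*)^2$ act on the space $\fr A^{0,\bullet}(M,L^\ell)$ of antiholomorphic forms, and let $\square^{-s}$ be zero on $\ker\square$. We define all $L^2$-products with the invariant probability measure. This does not affect $\square$, since invariant volume forms are proportional. Let ${\bf N}$ be the operator given by the form degree and let $\Trs$ be the supertrace.

\begin{defin}[\cite{RS}, \cite{K1}]
Set $T_t((M,g),L^\ell):=Z'(0)$, where $Z(s):=-\Trs(t{\bf N}\square^{-s})$.
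\end{defin}

Consider a smooth family $g_\sigma$, $\sigma\in[0,1]$, of invariant Hermitian metrics. Write the induced metrics on $\Lambda^\bullet T^{*0,1}M$ as $\<h_\sigma\cdot,\cdot\>_0$, and write the $L^2$-metrics on cohomology, defined by harmonic forms, as $\<\cG_\sigma\cdot,\cdot\>_0$. Put $q_\sigma:=g_\sigma^{-1}\dot g_\sigma\in\End T^{1,0}M$ and $Q_\sigma:=h_\sigma^{-1}\dot h_\sigma$. Let $\fr c_\sigma(\ell)$ be the coefficient of $u^0$ in the expansion of $\Trs(tQ_\sigma e^{-u\square_\sigma})$ for $u\to0$, and let $\Pi^{\rm h}_\sigma$ be the harmonic projection. The next result is the standard variation formula (\cite{RS}, \cite[Th.\ 1.18]{BGS}), which needs no K\"ahler condition.

\begin{prop}\label{variation}
One has
\[
\frac d{d\sigma}T_t((M,g_\sigma),L^\ell)=\Trs(tQ_\sigma\square_\sigma^{-s})_{|s=0}=\fr c_\sigma(\ell)-\Trs(tQ_\sigma\Pi^{\rm h}_\sigma),
\]
and $\Trs(tQ_\sigma\Pi^{\rm h}_\sigma)=\frac d{d\sigma}\Trs(t\log\cG_\sigma)$.
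\end{prop}
\begin{proof}
From $\bar\partial^*_\sigma=h_\sigma^{-1}\bar\partial^*_0h_\sigma$ one gets $\dot\square=[\bar\partial,[\bar\partial^*,Q]]$ in terms of supercommutators. As $[{\bf N},\bar\partial]=\bar\partial$ and as $t$ commutes with all operators, $\dot Z(s)=s\Trs(tQ\square^{-s})$ for large $\Re s$. The heat expansions are uniform in $\sigma$, so this identity continues to $s=0$. The last formula holds because the derivative of a harmonic representative is exact and hence orthogonal to the harmonic forms.
\end{proof}

\begin{prop}\label{local}
One has $\fr c_\sigma(\ell)=\sum_Fz_F^\ell\fr c_{\sigma,F}(\ell)$, where $\fr c_{\sigma,F}$ is a polynomial of degree at most $d:=\dim F$ depending continuously on $\sigma$. Its coefficient of $\ell^d$ is
\[
\int_F\frac{\Tr\big(q_\sigma\,b(dt)\big)}{\det(1-dt^{-1})_{|N_F}}\,\frac{c_1(L)^d}{d!}.
\]
Here $N_F$ is the normal bundle, $c_1(L)$ is the Chern form, $b(1):=-\frac12$ and $b(\omega):=\frac\omega{1-\omega}$ for $\omega\neq1$.
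\end{prop}
\begin{proof}
We use the following form of the equivariant heat expansion (\cite{Do}, \cite[Section 1.8]{Gi}). Choose coordinates adapted to an equivariant tubular neighbourhood of $F$, and frames in which $t$ acts by constant matrices. Then the contribution of $F$ to $\fr c_\sigma$ is the integral of a density whose value at $x\in F$ is a universal polynomial in the jets at $x$ of $Q$ and of the coefficients of $\square$. The coefficients of this polynomial depend smoothly on the principal symbol at $x$ and on $dt$, and linearly on the action of $t$ on the fibre. The polynomial is homogeneous of weight $2d$. Here an $i$-th derivative of $Q$ has weight $i$, and an $i$-th derivative of a coefficient of order $j$ of $\square$ has weight $i+2-j$.

Trivialise $L$ by parallel transport along the coordinate rays from $x$. Then $t$ acts on $L^\ell$ by $z_F^\ell$, the connection form $\eta$ vanishes at $x$, and its first derivatives at $x$ are given by the curvature. We have $\square=({\mathcal D}+\ell c(\eta))^2$, where ${\mathcal D}$ is the operator $\bar\partial+\bar\partial^*$ for $\ell=0$ and $c$ is its symbol. Hence in every jet each factor $\ell$ is accompanied by weight at least $2$. This proves the bound for the degree. It also shows that the coefficient of $\ell^d$ involves only the values at $x$ of $c$, $Q$, $dt$ and the curvature of $L$. So this coefficient can be computed on the flat space $T_xM$ with constant curvature and constant $Q$.

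The flat model is an orthogonal product of complex lines on which $dt$ acts by $\omega_j$ and the curvature of $L^\ell$ has the eigenvalue $y_j$. By Mehler's formula the $j$-th line contributes to the equivariant heat trace on functions the factor
\[
\frac{y_j}{2\pi(1-e^{-uy_j})}\ \mbox{ per unit area if }\omega_j=1,\qquad
\frac1{(1-\omega_j^{-1})(1-\omega_je^{-uy_j})}\ \mbox{ otherwise},
\]
extended continuously to $y_j=0$. On $(0,1)$-forms this factor is multiplied by $\omega_je^{-uy_j}$. The operator $Q$ is the derivation induced by $-q$, and only the diagonal entries of $q$ contribute to the trace. The density of $\Trs(tQe^{-u\square})$ is therefore
\[
\sum_jq_{jj}\frac{\omega_je^{-uy_j}}{1-\omega_je^{-uy_j}}\cdot\prod_{\omega_i=1}\frac{y_i}{2\pi}\cdot\prod_{\omega_i\neq1}\frac1{1-\omega_i^{-1}}.
\]
Its coefficient of $u^0$ is $\ell^d$ times the stated integrand.
\end{proof}

\section{Asymptotic expansion of the torsion on flag manifolds}\label{SecFlag}

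Let $K\subset G$ be the centraliser of a torus and let $T\subset K$ be a maximal torus, with Weyl group $W$ and positive roots $\Sigma^+=\Sigma_K^+\cup\Psi$. Let $\fr n$ and $\fr n^-$ be the sums of the root spaces for $\Psi$ and $-\Psi$. They represent $T^{1,0}M$ and $T^{0,1}M$ at the base point of $M=G/K$. We write $e^\nu$ for the character of $T$ with weight $\nu$, and $L_\lambda=G\times_K\BC_\lambda$.

Normalise root vectors by $[X_\a,-\overline{X_\a}]=\a^\vee$ and set $g_\a:=\|X_\a\|_g^2$. A \emph{normal metric} is one induced by an ${\rm Ad}$-invariant scalar product on $\fr g$. It has $g_\a=2/\|\a\|^2$, whereas the K\"ahler metric $g_{X_0}$ of \cite{KK}, \cite{K3} has $g_\a=\a^\vee(X_0)$. We use Kostant's theorem \cite[Th.\ 5.7]{Ko} in the following form. For a normal metric, $\square$ acts on the isotypic component of highest weight $\nu$ in $\fr A^{0,\bullet}(G/K,L_\mu)$ by the scalar
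\begin{equation}\label{kostant}
\tfrac12\big(\|\rho+\nu\|^2-\|\rho+\mu\|^2\big).
\end{equation}

After conjugation we assume $t\in T$. Multiply Weyl's character formula by its denominator, and differentiate once along $\beta^\vee$ for each $\beta\in\Sigma^+$ with $e^\beta(t)=1$. This gives the familiar formula
\begin{equation}\label{char}
\chi_{\rho+\nu}(t)=\sum_{w\in W}e^{w\nu}(t)\,\varpi_w(\nu),\qquad
\varpi_w(\nu)=c_w\prod_{\beta\in\Sigma^+,\ e^{w\beta}(t)=1}\<\beta^\vee,\rho+\nu\>,
\end{equation}
with constants $c_w$ independent of $\nu$. The roots of $K$ are orthogonal to $\lambda$, and the number of $\beta\in\Psi$ with $e^{w\beta}(t)=1$ is the dimension of $M^t$ at $wK$. Hence $P_\a$ is an exponential polynomial in $k$ and $\ell$ whose degree in $\ell$ is at most $\dim M^t$. For $\ell>\ell_0$ the integer $v_\a:=\ell a_\a+b_\a$ is positive, and the reflection in $\a$ shows that $P_\a(-v_\a-k)=-P_\a(k)$.

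Let ${\bf N}_\a$ be the operator on $\Lambda^\bullet(\fr n^-)^*\cong\Lambda^\bullet\fr n$ which counts the factor $X_\a$.

\begin{prop}\label{zeta}
Let $(c_\a)_{\a\in\Psi}$ define a diagonal endomorphism of $\fr n$ commuting with $K$, and set $Q:=-\sum_\a c_\a{\bf N}_\a$. For a normal metric, $\ell>\ell_0$ and large $\Re s$,
\[
\Trs(tQ\square^{-s})=\sum_{\a\in\Psi}c_\a\sum_{k\geq1}P_\a(k)\Big(\frac{\|\a\|^2}2k(k+v_\a)\Big)^{-s}.
\]
\end{prop}
\begin{proof}
The irreducible representation $V$ of highest weight $\nu$ has the multiplicity space ${\rm Hom}_K(V,\Lambda^\bullet\fr n\otimes\BC_{\ell\lambda})$. A class function $f$ on $K$ satisfies $\int_Kf=\int_Tf\prod_{\beta\in\Sigma_K^+}(1-e^\beta)$. So the supertrace of $Q$ on the multiplicity space is
\[
\sum_{\a\in\Psi}c_\a\int_T\overline{\chi_{\rho+\nu}}\,e^{\ell\lambda+\a}\prod_{\beta\in\Sigma^+\setminus\{\a\}}(1-e^\beta)
=\sum_{\a\in\Psi}c_\a\sum_{k\geq1}\int_T\overline{\chi_{\rho+\nu}}\,e^{\ell\lambda+k\a}\prod_{\beta\in\Sigma^+}(1-e^\beta).
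\]
Here the sum over $k$ is finite and telescopes. By Weyl's formula the last integral is the coefficient of $\chi_{\rho+\nu}$ in $\chi_{\rho+\ell\lambda+k\a}$. If it is non-zero, then $\|\rho+\nu\|=\|\rho+\ell\lambda+k\a\|$, and the scalar (\ref{kostant}) equals $\frac12\|\a\|^2k(k+\eps_\a v_\a)$. Now sum over those $\nu$ for which this scalar is positive. For $\eps_\a=1$ all $k\geq1$ remain. For $\eps_\a=-1$ the $k>v_\a$ remain, and one uses $\chi_{\rho+\ell\lambda+(k+v_\a)\a}=-\chi_{\rho+\ell\lambda-k\a}$.
\end{proof}

Let $g_0$ be a normal metric. Put $x_\a:=g_\a\|\a\|^2/2$, and join $g_0$ to $g$ by the invariant metrics $g_\sigma$ with $\|X_\a\|^2_{g_\sigma}=2x_\a^\sigma/\|\a\|^2$. Define
\begin{equation}\label{defA}
A_t(\ell):=\int_0^1\big(\fr c_\sigma(\ell)-\fr c_0(\ell)\big)\,d\sigma.
\end{equation}

\begin{theor}\label{exact}
The function $A_t$ has the form (\ref{formA}), and for $\ell>\ell_0$
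\[
T_t((M,g),L^\ell)=\sum_{\a\in\Psi}\big(D_{v_\a}P_\a+\log g_\a\cdot\bz P_\a\big)+A_t(\ell).
\]
\end{theor}
\begin{proof}
The operators $q_\sigma$ and $Q_\sigma=-\sum_\a\log x_\a\cdot{\bf N}_\a$ do not depend on $\sigma$. By Prop.\ \ref{local} the top coefficients of $\fr c_{\sigma,F}$ and $\fr c_{0,F}$ agree, which proves (\ref{formA}).

By (\ref{kostant}), on each isotypic component either $\bar\partial$ vanishes or the complex is acyclic. These components are orthogonal for every invariant metric. So $\Pi^{\rm h}_\sigma$ does not depend on $\sigma$, and Prop.\ \ref{variation} gives
\[
T_t((M,g),L^\ell)=T_t((M,g_0),L^\ell)+\Trs(tQ_0\square_0^{-s})_{|s=0}+A_t(\ell).
\]
By Prop.\ \ref{zeta} with $c_\a=1$ and Prop.\ \ref{binet}, the first summand is $\sum_\a(D_{v_\a}P_\a-\log\frac{\|\a\|^2}2\cdot\bz P_\a)$. With $c_\a=\log x_\a$ the same results show that the second one is $\sum_\a\log x_\a\cdot\bz P_\a$.
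\end{proof}

In particular $A_t$ does not depend on the choice of $g_0$, and it vanishes if $g$ is normal. By (\ref{formA}) it vanishes if $\dim M^t=0$.

\begin{proof}[Proof of Th.\ \ref{flag} and of Th.\ \ref{sharp}(1)]
For $a_\a=0$ one has $v_\a=b_\a$, and the summand in Th.\ \ref{exact} is the one in Th.\ \ref{flag}. For $a_\a\neq0$ combine Prop.\ \ref{binet} with Frullani's integral $\log\frac{v_\a}{\ell a_\a}=\int_0^\infty(e^{-\ell a_\a u}-e^{-v_\a u})\frac{du}u$, and substitute $\xi=a_\a u$. This gives
\[
\sum_{a_\a\neq0}D_{v_\a}P_\a=\sum_{a_\a\neq0}\big(\bzs P_\a-\log(\ell a_\a)\cdot\bz P_\a\big)+\int_0^\infty e^{-\ell\xi}\varphi(\ell,\xi)\,d\xi,
\]
where
\[
\varphi(\ell,\xi):=\sum_{a_\a\neq0}\frac{\Phi_{P_\a}(\xi/a_\a)e^{-b_\a\xi/a_\a}-\bz P_\a}\xi=\sum_{z,j}z^\ell\ell^j\varphi_{z,j}(\xi).
\]
The last sum is finite and is obtained by decomposing the $P_\a$ as functions of $\ell$. The $\varphi_{z,j}$ are meromorphic with poles in $i\BR\setminus\{0\}$. They and each of their derivatives are $O(e^{\ell_0\Re\xi})$ for $\Re\xi\geq1$. Integrating by parts $N+j-1$ times yields
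\[
\ell^j\int_0^\infty e^{-\ell\xi}\varphi_{z,j}\,d\xi=\sum_{m=1}^{N+j-1}\varphi_{z,j}^{(m-1)}(0)\ell^{j-m}+\ell^{1-N}\int_0^\infty e^{-\ell\xi}\varphi_{z,j}^{(N+j-1)}\,d\xi.
\]
By Eq.\ (\ref{taylor}) the $(m-1)$-th derivative of $\varphi(\ell,\cdot)$ at $0$ is $\sum_{a_\a\neq0}\frac{\bz((k+b_\a)^mP_\a)}{m(-a_\a)^m}$. So the boundary terms form the truncated series in Th.\ \ref{flag}. The remainder is given by Eq.\ (\ref{borel}) with $\cB_z:=\sum_j\varphi_{z,j}^{(j)}$. It is $O(\ell^{-N})$ and does not involve $g$.
\end{proof}

\section{The optimal error term}

We apply Darboux's method to the poles of the $\cB_z$; see \cite{Du} for its use in related problems with magnetic fields. For positive $L$, the constant in \cite[Lemmas 5.6, 8.2]{K3} is given by
\begin{equation}\label{c2}
2\pi c_2=\min\big\{|\tau|\ \big|\ \tau\neq0,\ e^{i\tau/a_\a}=e^{-w\a}(t)\mbox{ for some }\a\in\Psi,\ w\in W\big\}.
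\end{equation}

\begin{proof}[Proof of Th.\ \ref{sharp}(2)--(4)]
Derivatives have no residues. Together with Eq.\ (\ref{res}) this shows for $\ell>\ell_0$ that
\[
\sum_zz^\ell\Res_{\xi=i\tau}e^{-\ell\xi}\cB_z(\xi)=\Res_{\xi=i\tau}e^{-\ell\xi}\varphi(\ell,\xi)=S_\tau(\ell).
\]
A pole of $\cB_z$ of order $m$ contributes $(ze^{-i\tau})^\ell$ times a polynomial of degree exactly $m-1$. Thus all $\cB_z$ are regular at $i\tau$ if $S_\tau\equiv0$, and otherwise the largest order of their poles at $i\tau$ is $1+\deg S_\tau$. Also $\deg S_\tau\leq\dim M^t$ by Eq.\ (\ref{char}).

(2) Let $\tau_0<\infty$, and remove from $\cB_z$ its polar parts at $\pm i\tau_0$. What is left is holomorphic on a strip $|\Im\xi|\leq\tau_1$ with $\tau_1>\tau_0$. By Cauchy's estimate its $(N-1)$-th derivative is $O((N-1)!\,\tau_1^{-N}e^{\ell_0\xi})$, uniformly for $\xi\geq0$ and $N\geq1$. The polar parts have order at most $d_0+1$, and $|\xi\mp i\tau_0|\geq\tau_0$. Hence
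\[
|\cB_z^{(N-1)}(\xi)|\leq C(N+d_0-1)!\,\tau_0^{-N}e^{\ell_0\xi}\qquad(\xi\geq0).
\]
The upper bound follows from Eq.\ (\ref{borel}), as $(\ell-\ell_0)^{-1}\leq(\ell_0+1)/\ell$. If $\tau_0=\infty$, Cauchy's estimate applies with any $\tau_1$.

For the lower bound choose $z$ such that $\cB_z$ has a pole of order $d_0+1$ at $i\tau_0$ or at $-i\tau_0$. The same decomposition gives for $N\to\infty$
\[
\cB_z^{(N-1)}(0)=(N+d_0-1)!\,(i\tau_0)^{-N}\big(\kappa_++(-1)^N\kappa_-+o(1)\big),\qquad(\kappa_+,\kappa_-)\neq(0,0).
\]
For one parity of $N$ the bracket has a non-zero limit. For fixed $N$, Eq.\ (\ref{borel}) gives $\ell^NR_N(\ell)=\sum_zz^\ell\cB_z^{(N-1)}(0)+O(1/\ell)$. Taking the mean square over $\ell$ shows that $\limsup_\ell\ell^N|R_N(\ell)|\geq\max_z|\cB_z^{(N-1)}(0)|$.

(3) The solutions $\tau$ of $e^{i\tau/a}=\omega$ form a progression with spacing $2\pi a$. At these points $i\tau\St_{i\tau/a}(k^m\omega^k)=a\,m!(-a/i\tau)^m$. Therefore, for every $\ell\in\BZ$,
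\[
\lim_{R\to\infty}\frac{2\pi}R\sum_{0<\tau\leq R}i\tau S_\tau(\ell)=-\sum_{a_\a\neq0}P_\a(0)=-\chi_{\rho+\ell\lambda}(t)\sum_{a_\a\neq0}\eps_\a.
\]
The last sum is the signature of the curvature. As $\chi_\rho=1$, some $S_\tau(0)$ is non-zero.

(4) The frequencies of $P_\a(-k)$ are among the $e^{-w\a}(t)$, so $\tau_0\geq2\pi c_2$. The roots with $a_\a=a$ are the weights of a $K$-submodule of $\fr n$. Let $E_a$ be the associated bundle and let $\psi^k$ be the Adams operations. The theorems of Bott \cite{Bo} and of Atiyah--Segal--Singer \cite{AS} give, as in \cite{K2},
\[
\sum_{a_\a=a}P_\a(-k)=\int_{M^t}{\rm Td}_t(TM)\,{\rm ch}_t(L^\ell\otimes\psi^{-k}E_a).
\]
Let $F$ be the component of $M^t$ through $wK$ and let $d=\dim F$. Its contribution is $z_F^\ell$ times a polynomial in $\ell$ with leading term $C_F\ell^d\sum_{a_\a=a}e^{-kw\a}(t)$, where
\[
C_F:=\frac1{\det(1-dt^{-1})_{|N_F}}\int_F\frac{c_1(L)^d}{d!}\neq0.
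\]
So the contribution of $F$ to $S_\tau$ is, up to lower powers of $\ell$,
\begin{equation}\label{lead}
-\frac{C_F}{i\tau}\,z_F^\ell\ell^d\sum_{\a\in\Psi,\ e^{-w\a}(t)=e^{i\tau/a_\a}}a_\a.
\end{equation}
If the $z_F$ are distinct, different components cannot cancel. Then $S_\tau\not\equiv0$ for every $\tau$ occurring in Eq.\ (\ref{c2}). For generic $t$ the $z_F=e^{w\lambda}(t)$ are distinct, because the stabiliser of $\lambda$ in $W$ is the Weyl group of $K$. For $t=e$ the only component is $M$, and (\ref{lead}) gives $d_0=\dim M$.
\end{proof}

\section{Comparison with earlier results}\label{SecComp}

Let $L$ be positive and let $g=g_{X_0}$. If $t$ has isolated fixed points, then $A_t=0$, and Th.\ \ref{flag} is the formula of \cite[Th.\ 1.2]{K3} without the summand $\tilde C\chi_{\rho+\ell\lambda}(t)$. Thus $\tilde C=0$ also in the types $G_2$, $F_4$ and $E_8$. If $(G,K)$ is a symmetric pair, every invariant metric is normal, and one recovers \cite[Th.\ 1.3]{K3}. The first example shows that the latter formula does not extend verbatim to other flag manifolds.

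\begin{ex}\label{exA}
Let $M={\bf SU}(3)/T$, $\lambda=\rho$, $t=e$ and $g_\a=a_\a/2\pi$, so that the K\"ahler form is $c_1(L)$. Then $a_\a=b_\a$ takes the values $1,1,2$. Weyl's dimension formula gives $P_\a=\ell^3+O(\ell^2)$ and $\sum_\a P_\a=3\ell^3+(9+6k)\ell^2+O(\ell)$. Apart from $A_e$, the coefficient of $\ell^2$ in Th.\ \ref{flag} is
\[
\bzs(9+6k)-\log2\pi\cdot\bz(9+6k)-\sum_\a\frac{\bz(k+b_\a)}{a_\a}=6\zeta'(-1)+\frac{\log2\pi}2+\frac{41}{24}.
\]
By \cite[Th.\ 1.3]{Fi} the coefficient of $\ell^2$ in the torsion is $6\zeta'(-1)+\frac12\log2\pi+\frac74$. Hence $A_e(\ell)=\ell^2/24+O(\ell)$.
\end{ex}

The second example shows that (\ref{Kbound}) can be far from optimal even for isolated fixed points.

\begin{ex}
Consider $f(y):=y^4+(\epsilon-i)y^3-2\cos(2\delta)y^2+(\epsilon+i)y+1$. For $y=e^{i\vartheta}$ one has
\[
\tfrac12y^{-2}f(y)=\cos2\vartheta+\sin\vartheta+\epsilon\cos\vartheta-\cos2\delta.
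\]
For $\epsilon=\delta=0$ this function has four simple zeros. Fix a small $\epsilon>0$ and let $\delta\searrow0$. Then the roots of $f$ lie on $S^1$ and stay away from each other and from $\pm1$. Let $t\in{\bf SU}(8)$ have these roots and the four numbers $\pm e^{\pm i\delta}$ as eigenvalues, and take $L={\mathcal O}(2)$ on $\BP^7\BC$. Then $2\pi c_2=4\delta$, and all $\tau\neq\pm4\delta$ in Eq.\ (\ref{c2}) stay away from $0$.

As the fixed points are isolated, (\ref{lead}) is exact. The fixed points contributing to $S_{4\delta}$ or to $S_{-4\delta}$ belong to a pair of eigenvalues $x,-x$ with $x^2=e^{\pm2i\delta}$. The one belonging to $x$ has
\[
z_F=x^2,\qquad C_F=\frac{x^4}{2(1-x^{-4})f(x)}.
\]
Since $f(x)+f(-x)=0$, the two contributions cancel. Hence $\tau_0$ stays away from $0$, while $c_2\to0$.
\end{ex}

\section{The case of torus bundles}\label{SecTorus}

Let $M=G/H$ be as in Th.\ \ref{main}. We recall its structure (see also \cite{W}, \cite{NW}). Let $\fr q\subset\fr g_\BC$ be the preimage of $T^{0,1}_{eH}M$. It is a subalgebra with $\fr q+\bar{\fr q}=\fr g_\BC$ and $\fr q\cap\bar{\fr q}=\fr h_\BC$. By the normaliser theorem (\cite{BR}, \cite{Ti}) the normaliser of $\fr q$ in $G_\BC$ is parabolic. Let $K\supset H$ be its intersection with $G$, and write its Lie algebra as $\fr k_\BC\oplus\fr n^-$ in the notation of Section \ref{SecFlag}. As $\fr q$ is an ideal of this algebra and $\fr q+\bar{\fr q}=\fr g_\BC$, it contains $\fr n^-$ and $[\fr k,\fr k]_\BC$. Thus $H\supset[K,K]$, and $Y:=K/H$ is a complex torus. It acts on $M$ from the right, and $M\to B:=G/K$ is the Tits fibration.

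We assume $r:=\dim Y\geq1$. Let $\fr y$ be the Lie algebra of $Y$ and let $\Gamma$ be its lattice of characters, regarded as weights of $K$. Restriction $x\mapsto x^{0,1}$ identifies $\Gamma_\BR:=\Gamma\otimes\BR$ with $(\fr y^{0,1})^*$. Let $|x|$ be the norm of $x^{0,1}$ for the restriction of $g$ to a fibre.

The bundle $L$ is given by a character of $H$ and a compatible character of the Lie algebra $\fr q$ (\cite{TW}). The first one extends to a character $e^\lambda$ of $K$. The second one vanishes on $[\fr q,\fr q]=[\fr k,\fr k]_\BC\oplus\fr n^-$, so it is the restriction of $\lambda+\theta$ for a unique $\theta\in\Gamma_\BR$. On a fibre, $L^\ell$ is the trivial bundle with the operator $\bar\partial+\ell\theta^{0,1}$, and it is holomorphically trivial if and only if $\ell\theta\in\Gamma$. Hence $(M,L)$ is exceptional if and only if $r=1$ and $\theta$ has infinite order in $\Gamma_\BR/\Gamma$.

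With $\Lambda:=\Lambda^\bullet(\fr n^-\oplus\fr y^{0,1})^*$, the Dolbeault complex is the relative Lie algebra complex $(C^\infty(G)\otimes\Lambda\otimes\BC_{\ell\lambda})^H$ of $\fr q$. Decomposing it under the action of $K/H$ gives, up to completion,
\begin{equation}\label{fourier}
\fr A^{0,\bullet}(M,L^\ell)=\bigoplus_{\gamma\in\Gamma}\fr A^{0,\bullet}(B,L_{\ell\lambda+\gamma})\otimes\Lambda^\bullet(\fr y^{0,1})^*,\qquad
\bar\partial=\bar\partial_B+(\ell\theta-\gamma)^{0,1}\wedge.
\end{equation}

For $r=1$, a character $\psi:\Gamma\to S^1$ and a polynomial $p$ on $\Gamma_\BR$, define the Eisenstein--Kronecker series
\[
\cE(\psi,p;y):=\frac\partial{\partial s}_{|s=0}\sum_{\gamma\in\Gamma\setminus\{y\}}\frac{\psi(\gamma)p(\gamma-y)}{|\gamma-y|^{2s}}\qquad(y\in\Gamma_\BR).
\]
It satisfies $\cE(\psi,p;y+\gamma)=\psi(\gamma)\cE(\psi,p;y)$. By Poisson summation, $\Theta(u):=\sum_\gamma\psi(\gamma)p(\gamma-y)e^{-u|\gamma-y|^2}$ equals $\Theta_0(u)+O(e^{-c/u})$ for $u\to0$, uniformly in $y$. Here $\Theta_0$ is a polynomial in $1/u$ without constant term which does not depend on $y$. This provides the continuation to $s=0$. For $y\notin\Gamma$ it gives $\cE=\int_0^\infty(\Theta-\Theta_0)\frac{du}u$. Hence, if $\gamma$ is a lattice point nearest to $y\notin\Gamma$,
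\begin{equation}\label{logsing}
\cE(\psi,p;y)=-\psi(\gamma)p(0)\log|\gamma-y|^2+O(1).
\end{equation}
With $\varpi_w$ as in Eq.\ (\ref{char}), put $\psi_w(\gamma):=e^{w\gamma}(t)$ and $\varpi_w(\ell(\lambda+\theta)+x)=:\sum_j\ell^j\varpi_{w,j}(x)$ for $x\in\Gamma_\BR$.

\begin{theor}\label{torus}
Let $r\geq1$. For every invariant Hermitian metric $g$, every $t\in G$ and every $\ell\geq1$,
\[
T_t((M,g),L^\ell)=\delta_{r,1}\sum_{w,j}e^{\ell w\lambda}(t)\,\ell^j\,\cE(\psi_w,\varpi_{w,j};\ell\theta)+A_t(\ell)+
\begin{cases}\chi_{\rho+\ell(\lambda+\theta)}(t)\,\cV(\ell)&\mbox{if }\ell\theta\in\Gamma,\\0&\mbox{otherwise.}\end{cases}
\]
Here $A_t$ has the form (\ref{formA}). On the set of $\ell$ with $\ell\theta\in\Gamma$, the function $\cV$ has an expansion $\sum_{m\geq0}\kappa_m\ell^{-m}$ of Gevrey type with constant coefficients. If $g$ is invariant under $Y$, the formula holds with $A_t=\cV=0$.
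\end{theor}

The case of $Y$-invariant metrics extends computations of Ray and Singer \cite{RS}, in particular those for complex tori. The torsion of compact Lie groups was studied by Stanton \cite{St}.

\begin{proof}
{\it Step 1: $Y$-invariant metrics.} For such a metric $\fr n^-\perp\fr y^{0,1}$. The decomposition (\ref{fourier}) is then orthogonal, and $\square=\square_B+|\gamma-\ell\theta|^2$ on each summand. One has $\sum_q(-1)^q\binom rq=0$ and $-\sum_q(-1)^qq\binom rq=\delta_{r,1}$. The McKean--Singer formula on $B$ and Bott's theorem thus give
\[
-\Trs(t{\bf N}e^{-u\square})=\delta_{r,1}\sum_{\gamma\in\Gamma}\chi_{\rho+\ell\lambda+\gamma}(t)\,e^{-u|\gamma-\ell\theta|^2}.
\]
Inserting Eq.\ (\ref{char}) and taking the Mellin transform proves the formula with $A_t=\cV=0$.

{\it Step 2: Change of the metric.} For arbitrary $g$, let $g_0$ be the $Y$-invariant metric which is normal on $B$ and agrees with $g$ on the fibres. Join $g_0$ linearly to $g_1=g$. By Prop.\ \ref{variation},
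\[
T_t((M,g),L^\ell)=T_t((M,g_0),L^\ell)+A_t(\ell)-\Trs(t\log\cG_1),\qquad A_t:=\int_0^1\fr c_\sigma\,d\sigma.
\]
The curvature of $L$ is a multiple of $(\lambda+\theta)([\cdot,\cdot])$, so it has the vertical directions in its kernel. Every component $F$ of $M^t$ is a union of fibres. Hence the form $c_1(L)^{\dim F}$ vanishes on $F$, and Prop.\ \ref{local} gives (\ref{formA}).

By Step 1 there is no cohomology unless $\ell\theta\in\Gamma$. This finishes the proof if $\theta$ has infinite order modulo $\Gamma$. Otherwise it remains to expand $\Trs(t\log\cG_1)$. After replacing $L$ by a power and changing $\lambda$, we may assume $\theta=0$. From now on all norms and adjoints refer to $g_0$, and $C$ denotes constants independent of $\ell$, $\gamma$ and $j$.

{\it Step 3: The multiplicity complex.} By Step 1 and Bott's theorem, the cohomology is $H^\bullet(B,L_{\ell\lambda})\otimes\Lambda^\bullet(\fr y^{0,1})^*$. The first factor is zero or irreducible, and its character is $\pm\chi_{\rho+\ell\lambda}$. So $-\Trs(t\log\cG_1)$ has the form $\chi_{\rho+\ell\lambda}(t)\cV(\ell)$.

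For $\ell>\ell_0$ the weight $\rho+\ell\lambda$ is strictly dominant for the positive system $\Sigma':=\Sigma_K^+\cup\{\eps_\a\a\,|\,\a\in\Psi\}$. Hence the first factor is the representation $V_\ell$ with $\Sigma'$-highest weight
\[
\mu_\ell:=\ell\lambda+\sum_{\eps_\a=-1}\a.
\]
By Eq.\ (\ref{fourier}) its multiplicity complex splits as $\cC:=(V_\ell^*\otimes\Lambda\otimes\BC_{\ell\lambda})^H=\bigoplus_\gamma\cC_\gamma$. By (\ref{kostant}) the Laplacian acts on $\cC_\gamma$ by
\[
e_\gamma(\ell):=-\ell\<\lambda,\gamma\>-\<\rho,\gamma\>-\tfrac12\|\gamma\|^2+|\gamma|^2,
\]
and $e_\gamma(\ell)\geq|\gamma|^2$ whenever $\cC_\gamma\neq0$. So $\cC_0$ is the harmonic part.

Let $\eta_\ell\in V_\ell^*$ be a unit vector of weight $-\mu_\ell$. Let $\nu_-\in\Lambda^\bullet(\fr n^-)^*$ be the normalised product of the covectors of the weights $\a$ with $\eps_\a=-1$. These covectors span a $K$-module, and $\mu_\ell$ is orthogonal to the roots of $K$. Therefore $\eta_\ell\otimes\nu_-\otimes1$ is $K$-invariant, and
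\[
\cC_0=\eta_\ell\otimes\big(\nu_-\wedge\Lambda^\bullet(\fr y^{0,1})^*\big).
\]
This identifies $\cC_0$ with a Hermitian space of dimension $2^r$ which does not depend on $\ell$. If $\cG$ denotes the operator induced by $\cG_1$ on $\cC_0$, then $\cV(\ell)=\pm\Trs\log\cG^{-1}$ with a fixed sign.

Call $\gamma\neq0$ relevant if $\cC_\gamma\neq0$ for some $\ell>\ell_0$. Then $e_\gamma$ is not identically zero. We claim that for relevant $\gamma$
\begin{equation}\label{zeros}
e_\gamma(y)=0\quad\Longrightarrow\quad|y|\leq C\|\gamma\|.
\end{equation}
To see this, let $\fr l\subset\fr g_\BC$ be the centraliser of $\lambda$ and let $\fr u$ be the sum of the root spaces with $\<\lambda,\beta\><0$. If $v$ is a $\Sigma'$-highest weight vector, then $V_\ell=U(\fr u)U(\fr l)v$. The weights of $U(\fr l)v$ differ from $\ell\lambda$ by elements of a finite set which does not depend on $\ell$. If $\cC_\gamma\neq0$, then $\ell\lambda+\gamma$ plus a weight of $\Lambda$ is a weight of $V_\ell$. Hence, up to a bounded error, $\gamma$ is a sum of roots $\beta$ with $\<\lambda,\beta\><0$. This gives $\|\gamma\|\leq C(1+|\<\lambda,\gamma\>|)$. As $\Gamma$ is discrete, it follows that $\|\gamma\|\leq C|\<\lambda,\gamma\>|$ for all relevant $\gamma$ with $\<\lambda,\gamma\>\neq0$. The constant term of $e_\gamma$ is $O(\|\gamma\|^2)$, and (\ref{zeros}) follows.

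{\it Step 4: A series for $\cV$.} The metric $g$ is given on $\cC$ by a positive operator $h\in(\End\Lambda)^H$ which preserves the degree and does not depend on $\ell$. Multiplying $h$ by a constant does not change $\Trs\log\cG$, because $\cC_0$ has Euler characteristic $0$. So we may write $h=1-\Xi$ with $\|\Xi\|<1$. Let $\Pi$ and $\Pi_0$ be the orthogonal projections of $\cC$ onto $\ker\bar\partial$ and onto $\cC_0$. For $x\in\cC_0$, $\<\cG x,x\>$ is the minimum of $\<hx',x'\>$ over $x'\in x+{\rm im}\,\bar\partial$. The formula for the Schur complement gives $\cG^{-1}=\cM(1)$, where
\[
\cM(y):=\Pi_0(1-y\Pi\Xi\Pi)^{-1}\Pi_0=1+\sum_{j\geq1}y^j\cM_j,\qquad\cM_j:=\Pi_0(\Xi\Pi)^j\Pi_0\in\End\cC_0.
\]
Fix $\delta$ with $\|\Xi\|<\delta<1$. For $|y|\leq1/\delta$ the operator $(1-y\Pi\Xi\Pi)^{-1}$ is normal, and its spectrum lies in a closed disc in the open right half-plane which does not depend on $y$ and $\ell$. This disc contains its numerical range and hence the eigenvalues of $\cM(y)$. So $\Trs\log\cM(y)=:\sum_{j\geq1}y^jr_j(\ell)$ is holomorphic and uniformly bounded for $|y|\leq1/\delta$. Thus $\cV=\pm\sum_jr_j$ and $|r_j(\ell)|\leq C\delta^j$. Explicitly,
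\begin{equation}\label{rj}
r_j=\sum_{n\geq1}\frac{(-1)^{n-1}}n\sum_{\substack{j_1+\dots+j_n=j\\ j_1,\dots,j_n\geq1}}\Trs(\cM_{j_1}\cdots\cM_{j_n}).
\end{equation}

{\it Step 5: Continuation in $\ell$.} Decompose $\Xi$ under conjugation by $K/H$ into a finite sum $\sum_\gamma\Xi_\gamma$ with $\Xi_\gamma\cC_{\gamma'}\subset\cC_{\gamma+\gamma'}$. Each $\Xi_\gamma$ is a Fourier coefficient, so $\|\Xi_\gamma\|\leq1$. Then $\cM_j$ is a sum of at most $C^j$ operators on $\cC_0$ of the form
\[
\Xi_{\gamma_j-\gamma_{j-1}}\Pi\cdots\Pi\,\Xi_{\gamma_2-\gamma_1}\Pi\,\Xi_{\gamma_1-\gamma_0},\qquad\gamma_0=\gamma_j=0,\quad\|\gamma_i\|\leq Cj.
\]
We may assume that every non-zero $\gamma_i$ is relevant, as the product vanishes otherwise. Let $m(\ell)$ be a matrix entry of such a product in a fixed orthonormal basis. Then $|m(\ell)|\leq1$.

One has $\Pi=1$ on $\cC_0$ and $e_\gamma(\ell)\Pi=\bar\partial\bar\partial^*$ on $\cC_\gamma$. By Eq.\ (\ref{fourier}), $\bar\partial$ and $\bar\partial^*$ act on $\cC_\gamma$ by elements of $U(\fr g_\BC)\otimes\End\Lambda$ which do not depend on $\ell$. Hence
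\[
p(\ell):=m(\ell)\prod_{\gamma_i\neq0}e_{\gamma_i}(\ell)
\]
equals $\<X\eta_\ell,\eta_\ell\>$ for a fixed $X\in U(\fr g_\BC)$. Now $\eta_\ell$ is a $\Sigma'$-lowest weight vector whose weight is affine in $\ell$. So $p$ is a polynomial by the Poincar\'e--Birkhoff--Witt theorem. It is bounded by $\prod_{\gamma_i\neq0}|e_{\gamma_i}|$ at the integers $\ell>\ell_0$. This product has degree at most $j$, and by (\ref{zeros}) its zeros lie in $[-Cj,Cj]$.

Lemma \ref{lagrange} shows, for a larger $C$, that $m(\ell)$ agrees for $\ell\geq Cj$ with a rational function which is bounded by $C^j$ on $\{|z|\geq Cj\}$. After enlarging $C$ again, the same holds for $\cM_j$. It then holds for $r_j$, since the sum (\ref{rj}) has $2^{j-1}$ terms. Lemma \ref{sum} now yields the expansion of $\cV$.
\end{proof}

\begin{proof}[Proof of Th.\ \ref{main}]
(1) For $r=0$ this follows from Th.\ \ref{flag} and Th.\ \ref{sharp}(2). Let $r\geq1$. If $r=1$, then $m\theta\in\Gamma$ for some $m\geq1$. The function $\ell\mapsto\cE(\psi,p;\ell\theta)$ is multiplied by $\psi(m\theta)$ under $\ell\mapsto\ell+m$, so it is a trigonometric polynomial. Thus for all $r\geq1$ the first two summands in Th.\ \ref{torus} are exponential polynomials. If the third summand occurs, it is an exponential polynomial supported on $m\BZ$ for some $m\geq1$, multiplied by $\cV$. Such a product again has an expansion of Gevrey type.

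(2) Let $r=1$ and let $\theta$ have infinite order modulo $\Gamma$. Put $\delta_\ell:={\rm dist}(\ell\theta,\Gamma)>0$. For $t=e$ the sum $\varpi:=\sum_w\varpi_w$ is Weyl's dimension polynomial. Let $n$ be the number of positive roots which are not orthogonal to $\lambda+\theta$. Then $\varpi(\ell(\lambda+\theta)+x)$ has degree at most $n$ in $\ell$, and for $x=0$ its coefficient $c$ of $\ell^n$ is non-zero. Th.\ \ref{torus} and Eq.\ (\ref{logsing}) give
\begin{equation}\label{smalldiv}
f(\ell):=\ell^{-n}\big(T_e((M,g),L^\ell)-A_e(\ell)\big)=-(c+o(1))\log\delta_\ell^2+O(1).
\end{equation}
As $\liminf\delta_\ell=0$, the function $f$ is unbounded.

Suppose that the torsion has a full asymptotic expansion. Then so does $f$, and its leading term is a non-zero trigonometric polynomial times a function tending to infinity. A non-zero trigonometric polynomial is bounded and has positive mean square, so it is bounded away from $0$ on a set of positive lower density. Along this set $|f(\ell)|\to\infty$, and hence $\delta_\ell\to0$. This is impossible, because the multiples of $\theta$ are equidistributed in an infinite closed subgroup of $\Gamma_\BR/\Gamma$.
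\end{proof}

\begin{Bem}
Let $r=1$ and let $\omega:\BZ^+\to\BR^+$ be any function. By Baire's theorem there are $\theta$ of infinite order with $\delta_\ell<e^{-\ell(1+\omega(\ell))}$ for infinitely many $\ell$. By Eq.\ (\ref{smalldiv}), $|T_e((M,g),L^\ell)|$ then exceeds $\omega(\ell)$ infinitely often. So in the exceptional case there is not even a general bound for the growth of the torsion.
\end{Bem}

\end{document}
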